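\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{problem}{Problem}

\newcommand{\w}{\omega}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Pow}{\mathcal P}
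\newcommand{\cc}{\mathfrak c}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\lk}{\leq_{\mathrm K}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf o}}
\newcommand{\clt}{\leq_{\mathrm{LT}}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}

\title{Universality of the Gamified Kat\v{e}tov Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara and Ng introduced the Gamified Kat\v{e}tov order in their study of the Lawvere--Tierney order in the Effective Topos. They showed that it is strictly coarser than the Kat\v{e}tov order, that it contains an infinite ascending chain and, later, that it embeds $\Pow(\w)/\Fin$. We determine exactly which preorders it embeds.

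The preorders realised by Borel families of $F_\sigma$ ideals are precisely the $\bS^1_2$ preorders. With no definability requirement, the Gamified and the classical Kat\v{e}tov orders embed into each other, and their common suborders admit a description by monoid actions. A parallel description holds for the Lawvere--Tierney order. In particular, the whole lattice of Lawvere--Tierney topologies in the Effective Topos order-embeds into the topologies given by filters, and so does every partial order of size continuum.
\end{abstract}

\maketitle

How much is lost when the Kat\v{e}tov order is closed under iterated Fubini powers? Many distinctions between individual ideals disappear. We show that the order as a whole nevertheless keeps all of its complexity. The order in question is the following.

\begin{definition}[Kihara--Ng \cite{KN26a}]\label{def:order}
Let $\U,\V\subseteq\Pow(\w)$ be upper sets, that is, non-empty, upward closed families omitting $\emptyset$. A non-empty tree $T\subseteq\w^{<\w}$ is \emph{$\V$-branching} if $\{n\mid\sigma\fr n\in T\}\in\V$ for all $\sigma\in T$. For a partial continuous map $\Phi$ from $\w^\w$ to $\w$, put
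\[
\Phi_*\V:=\{A\subseteq\w\mid [T]\subseteq\dom\Phi\text{ and }\Phi[T]\subseteq A\text{ for some $\V$-branching }T\}.
\]
Here $[T]$ is the set of infinite paths through $T$, and $\Phi[T]$ is its image. The \emph{Gamified Kat\v{e}tov order} is defined by: $\U\glt\V$ iff $\U\subseteq\Phi_*\V$ for some $\Phi$. Ideals are compared through their dual filters.
\end{definition}

\section{Introduction}

The Lawvere--Tierney (LT) topologies in Hyland's Effective Topos $\Eff$ carry an order $\clt$ which contains the Turing degrees \cite{Hy82}. Lee and van Oosten \cite{LvO13} attached a \emph{basic} topology to each family of subsets of $\w$. Kihara and Ng \cite[Theorem A]{KN26a} proved that $\clt$ between the basic topologies of upper sets is the computable version of $\glt$. They also proved that $\glt$ is the closure of the Kat\v{e}tov order $\lk$ under well-founded Fubini powers, and is strictly coarser than $\lk$.

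Their first structural result was an infinite strictly ascending chain \cite[Theorem C]{KN26a}. The strongest that we know of is in their sequel \cite{KN26b}, which embeds $\Pow(\w)/\Fin$ into both $\glt$ and $\clt$, building on a theorem of Guzm\'an and Meza-Alc\'antara for $\lk$ \cite{GM16}. Abou Samra and Madore \cite{AM26} embedded the reversed Turing degrees into the basic topologies. Each of these results exhibits one particular suborder. We consider the general question.

\begin{problem}\label{prob:main}
Which preorders embed into $\glt$, and which into $\clt$? Which embed into $\glt$ definably?
\end{problem}

\subsection*{Discussion of Main Results}
A family $(\I_x)_{x\in X}$ of ideals on $\w$, indexed by a Polish space, is \emph{Borel} if $\{(x,A)\mid A\in\I_x\}$ is Borel. Our first theorem answers the definable part of Problem~\ref{prob:main}.

\begin{maintheorem}[Section~\ref{sec:definable}]\label{thm:A}
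For a preorder $R$ on a Polish space, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $R$ is $\bS^1_2$.
\item There is a Borel family of ideals such that $x\mathrel Ry\iff\I_x\glt\I_y$.
\item There is a Borel family of tall $F_\sigma$ ideals such that
\[x\mathrel Ry\iff\I_x\lk\I_y\iff\I_x\glt\I_y.\]
\end{enumerate}
\end{maintheorem}

Thus $\glt$ is a universal $\bS^1_2$ preorder already on $F_\sigma$ ideals, the lowest Borel class that contains any ideal. An embedding of $\Pow(\w)/\Fin$ into $\glt$ is the case $R={\subseteq^*}$. The theorem also applies to every analytic preorder, and to the Kat\v{e}tov order on all Borel ideals. Its conclusion about $\lk$ appears to be new as well. Grebík and Hru\v{s}\'ak \cite{GH20} showed that tallness of $F_\sigma$ ideals is $\bP^1_2$-complete. This makes $\lk$ complete as a $\bS^1_2$ \emph{set}, but does not give universality as a preorder.

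For arbitrary ideals the answer takes a different form. Let $Z$ be a set with $|Z|\le\cc$, and let $M$ be a monoid of maps $Z\to Z$ under composition. The associated \emph{action preorder} on $\Pow(Z)$ is
\[S\leq_MS'\ :\iff\ g[S]\subseteq S'\text{ for some }g\in M.\]

\begin{maintheorem}[Section~\ref{sec:actions}]\label{thm:B}
Let $\mathbb P$ be a preorder.
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent: $\mathbb P$ embeds into $\glt$ on upper sets; into $\glt$ on ideals; into $\lk$ on ideals; into an action preorder with $|M|\le\cc$.
\item The following are equivalent: $\mathbb P$ embeds into $\clt$ on all LT topologies in $\Eff$; into $\clt$ on ideals; into an action preorder with $M$ countable.
\end{enumerate}
\end{maintheorem}

So $\glt$ contains copies of the entire Kat\v{e}tov and Rudin--Keisler orders, although it is strictly coarser than both. The topologies given by filters contain a copy of the entire $\clt$-order. Both $\glt$ and $\clt$ embed $(\Pow(\cc),\subseteq)$, and each embeds its own reverse (Corollary~\ref{cor:suborders}).

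On Borel families $\clt$ is $\bP^1_1$, so one might expect it to be a universal $\bP^1_1$ preorder. This is false.

\begin{maintheorem}[Section~\ref{sec:computable}]\label{thm:C}
There is a $\bP^1_1$ equivalence relation on $2^\w$ which is not of the form $\{(x,y)\mid\I_x\clt\I_y\}$ for any Borel family of ideals.
\end{maintheorem}

Several ingredients are borrowed. Lemma~\ref{lem:critical} repackages the labelling technique of \cite[\S5]{KN26a}. Finite sets of widely separated sizes are used in \cite{GM16,KN26b}, and homogenising their products one coordinate at a time is familiar from Goldstern--Shelah \cite{GS93}. Making the witnesses of a preorder compose is an idea of Louveau--Rosendal \cite{LR05}. Coding ill-foundedness by fast-growing sets is a known device in $\bS^1_2$-completeness proofs; compare \cite{TV21}. The main new work lies in two constructions of ideals which survive Fubini iteration, and in Proposition~\ref{prop:good}.

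\section{Notation and Conventions}

We work in ZFC. An \emph{embedding} of preorders is a map that preserves and reflects the relation.

\begin{convention}[Ideals]
An ideal lives on a countably infinite set, is proper, and contains all finite sets. We write $\J^*$ for the dual filter of $\J$, and call sets outside $\J$ \emph{positive}. An ideal is \emph{tall} if every infinite set has an infinite subset in the ideal. For $\I$ on $X$ and $\J$ on $Y$, $\I\lk\J$ means that some $f\colon Y\to X$ has $f^{-1}[A]\in\J$ for all $A\in\I$.
\end{convention}

\begin{convention}[Witnesses]
A partial continuous $\Phi$ is represented by a function $\varphi$ whose domain is an antichain of non-empty finite strings. We say that $\Phi$ \emph{avoids $A$ over $\J$} if some $\J^*$-branching tree $T$ has $[T]\subseteq\dom\Phi$ and $\Phi[T]\cap A=\emptyset$. Thus $\I\glt\J$ iff a single $\Phi$ avoids every $A\in\I$ over $\J$.
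\end{convention}

For LT topologies $j,k\colon\Pow(\w)\to\Pow(\w)$, the relation $j\clt k$ means that a single partial computable function maps $j(p)$ into $k(p)$ for every $p\subseteq\w$. We quote the following.

\begin{fact}[{\cite[Theorem A]{KN26a}}]\label{fact:KN}
The relation $\glt$ is a preorder. For upper sets $\U,\V$, the associated basic topologies satisfy $j_\U\clt j_\V$ iff $\U\subseteq\Phi_*\V$ for some computable $\Phi$. We then write $\U\clt\V$.
\end{fact}

A Kat\v{e}tov reduction $f$ gives the witness $p\mapsto f(p(0))$. Hence $\lk$ implies $\glt$, and a computable Kat\v{e}tov reduction implies $\clt$.

\section{Critical Trees and Separated Scales}

\subsection{Critical trees}
Let $\J$ be an ideal on $Y$. A well-founded tree $W\subseteq Y^{<\w}$ is \emph{positive} if every non-terminal node has a positive set of successors. A \emph{positive subtree} of $W$ is a positive tree $V\subseteq W$ whose terminal nodes are terminal in $W$. By induction on rank, every $2$-colouring of the terminal nodes of a positive tree is constant on a positive subtree.

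\begin{lemma}\label{lem:critical}
Let $\I\glt\J$, where $\I$ lives on $X$ and $\J$ on $Y$. There are a positive tree $W$ and maps $f_\tau\colon Y\to X$, indexed by the terminal nodes of $W$, such that:
\begin{enumerate}[label=(\alph*)]
\item every fibre of every $f_\tau$ belongs to $\J$;
\item for every $A\in\I$, every positive subtree of $W$ has a terminal node $\tau$ with $f_\tau^{-1}[A]\in\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a witness, and take a $\J^*$-branching tree all of whose paths lie in $\dom\Phi$. Let $U$ consist of its nodes with no proper initial segment in $\dom\varphi$. Then $U$ is well-founded, its terminal nodes lie in $\dom\varphi$, and each other node has its successor set in $\J^*$.

Label $U$ by recursion. Put $\nu(\sigma)=\varphi(\sigma)$ at terminal nodes. Elsewhere, let $\nu(\sigma)$ be some $c\in X$ which labels a positive set of successors, or $\bot$ if there is none. A positive set meets every member of $\J^*$, so induction on rank gives:
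\begin{equation}\label{eq:label}
\text{if $T$ is $\J^*$-branching, $\sigma\in T\cap U$ and $\nu(\sigma)\neq\bot$, then $\nu(\sigma)\in\Phi[T]$.}
\end{equation}
Since $\Phi$ avoids every singleton, the root has label $\bot$.

Call $\tau$ \emph{critical} if $\nu(\tau)=\bot$ and its successors labelled $\bot$ form a set in $\J$. Let $W$ consist of the nodes all of whose initial segments have label $\bot$ and none of whose proper initial segments is critical. Then $W$ is positive and its terminal nodes are critical. For such $\tau$, put $f_\tau(y)=\nu(\tau\fr y)$ on the set in $\J^*$ where this is an element of $X$, and extend arbitrarily. Clause (a) holds because $\nu(\tau)=\bot$.

For (b), let $T$ show that $\Phi$ avoids $A$, and let $V$ be a positive subtree. We can climb through $V\cap T$ to a terminal node $\tau$ of $V$. By \eqref{eq:label}, $f_\tau(y)\in\Phi[T]$ for all $y$ in a member of $\J^*$. Hence $f_\tau^{-1}[A]\in\J$.
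\end{proof}

\begin{remark}\label{rem:P}
If $\I$ is a P-ideal, then $\I\glt\J$ implies $\I\lk\J$. Otherwise choose $A_\tau\in\I$ with $f_\tau^{-1}[A_\tau]\notin\J$, and $A\in\I$ almost containing every $A_\tau$. By (a), each $f_\tau^{-1}[A]$ is positive, contradicting (b). This explains why the summable ideals of \cite{GM16} remain separated in \cite{KN26b}. Our constructions need substitutes for this way of combining countably many counterexamples.
\end{remark}

\begin{lemma}\label{lem:certificate}
$\Phi$ fails to avoid $A$ over $\J$ iff there is a set $L$ of strings, containing the root, such that each $\sigma\in L$ satisfies one of:
\[
\sigma\in\dom\varphi\text{ and }\varphi(\sigma)\in A;\qquad\quad
\sigma\notin\dom\varphi\text{ and }L_\sigma:=\{y\mid\sigma\fr y\in L\}\notin\J.
\]
Consequently, on any Borel family of ideals, $\glt$ is $\bS^1_2$ and $\clt$ is $\bP^1_1$.
\end{lemma}

\begin{proof}
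Given $L$ and a $\J^*$-branching $T$ with $[T]\subseteq\dom\Phi$, climb through $L\cap T$ until $\dom\varphi$ is reached. This produces a point of $\Phi[T]\cap A$.

Conversely, let $L$ consist of those $\sigma$ with no proper initial segment in $\dom\varphi$ such that $p\mapsto\Phi(\sigma\fr p)$ fails to avoid $A$. If $\sigma\in L\cap\dom\varphi$, then $\varphi(\sigma)\in A$. If $\sigma\in L\setminus\dom\varphi$ had $L_\sigma\in\J$, we could glue the trees for the remaining successors and obtain $\sigma\notin L$.

Avoidance is therefore $\bP^1_1$, and so is ``$\Phi$ avoids every $A\in\I_x$ over $\I_y$''. It remains to quantify over all $\Phi$, or over the countably many computable ones.
\end{proof}

\subsection{Separated scales}

\begin{construction}\label{con:scales}
Order the non-empty binary strings by length and then lexicographically, and denote this order by $\lhd$. By recursion, for $s$ of length $n$, put
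\[
\pi_s:=\prod_{r\lhd s}|E_r|,\qquad k_s:=2^{n^2+3}\pi_s,\qquad E_s:=\{0,1,\dots,n^2k_s^{2k_s+1}-1\}.
\]
The numbers $k_s$ increase along $\lhd$, and $k_s\ge 2+\sum_{r\lhd s}|E_r|$.
\end{construction}

We regard a subset of $E_s$ as small when it has at most $k_s$ elements. Everything built at earlier strings is small by this standard.

\section{Every $\bS^1_2$ Preorder Occurs}\label{sec:definable}

In Theorem~\ref{thm:A}, (iii)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(i) is Lemma~\ref{lem:certificate}. We prove (i)$\Rightarrow$(iii). After a Borel injection of the space into $2^\w$, extending $R$ by equality, we may assume that $R$ is a $\bS^1_2$ preorder on $2^\w$.

The ideal $\I_x$ will contain a part for each attempted derivation of a statement $x\mathrel Ry$. Along a correct derivation it looks like a test ideal $\B_y$. Along an incorrect one it has extra small sets. The difficulty is to combine enough of these extra sets to defeat a Fubini iterate, while keeping the ideal $F_\sigma$.

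\subsection{The ideals}
Call $p=(x,w,y)\in(2\times2\times2)^\w$ a \emph{step}. By the tree representation of $\bP^1_1$ sets \cite{Ke95}, there is a non-empty tree $\mathbb T$ on $(2\times2\times2)\times\w$ such that $x\mathrel Ry$ iff, for some $w$, the step $p=(x,w,y)$ is \emph{valid}, meaning that
\[\mathbb T(p):=\{b\in\w^{<\w}\mid(p\rs|b|,b)\in\mathbb T\}\quad\text{is well-founded.}\]
A \emph{route} from $x_0$ to $x_l$ is a tuple of reals $(x_0,w_1,x_1,\dots,w_l,x_l)$, where $l\ge0$. It is \emph{valid} if all its steps $(x_{i-1},w_i,x_i)$ are valid. Since $R$ is a preorder, a valid route from $x$ to $y$ exists only if $x\mathrel Ry$.

An \emph{address} of \emph{level} $n\ge1$ is a tuple $t=(s_0,v_1,s_1,\dots,v_l,s_l)$ of binary strings of length $n$. It \emph{lies on} a route if it is obtained by truncating each real of that route. Its \emph{start} is $s_0$ and its \emph{type} is $s_l$. If $l\ge1$, it has a \emph{head} and a \emph{tail},
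\[(s_0,v_1,s_1)\in(2\times2\times2)^n\qquad\text{and}\qquad t^-:=(s_1,v_2,\dots,s_l).\]
A head lies on a step if it is an initial segment of that step. For a set $P$ of addresses, $P^-$ is its set of tails and $\lev P$ is its least level.

\begin{definition}\label{def:good}
A non-empty finite set of addresses with heads is \emph{sparse} if its members have distinct levels $n_0<\dots<n_m$, their heads form a chain with longest element $h$, and $(h\rs m,b)\in\mathbb T$ for some $b\in\w^m$ with $b(j)\le n_j$ for all $j<m$. Singletons are sparse, as are non-empty subsets of sparse sets. An infinite set is sparse if all its non-empty finite subsets are.

We define \emph{good} finite sets by recursion on the largest $l$ occurring in them. A finite set $G$ is good if $|G|\le1$, or if the following holds.
\begin{itemize}
\item[$(\star)$] Every member of $G$ has a head, and $G$ is partitioned into \emph{strands} so that two addresses have comparable heads iff they lie in the same strand. For each strand $P$, either $P$ is sparse or $P^-$ is a union of at most $\lev P$ good sets.
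\end{itemize}
By induction, subsets of good sets are good. An infinite set is good if all its finite subsets are.
\end{definition}

By passing to finite subsets, we see that an infinite set satisfying $(\star)$ is also good.

\begin{lemma}\label{lem:sparse}
Let $G$ be an infinite set of addresses whose heads lie on a step $p$.
\begin{enumerate}[label=(\alph*)]
\item If $b$ is a path through $\mathbb T(p)$, and the members of $G$ have distinct levels $n_0<n_1<\cdots$ with $n_j\ge b(j)$, then $G$ is sparse.
\item If $p$ is valid and $G$ is good, then $G^-$ is a finite union of good sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), note that $G$ is not sparse. Otherwise it would have distinct levels $n_0<n_1<\cdots$, and $\mathbb T(p)$ would have nodes of every length bounded by $(n_j)$, contradicting K\"onig's lemma.

Choose a finite non-sparse $P_0\subseteq G$ with $\lev P_0=\lev G=:m$. Every finite $P$ with $P_0\subseteq P\subseteq G$ is a single non-sparse strand, so $P^-$ is a union of $m$ good sets. By compactness, so is $G^-$.
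\end{proof}

\begin{construction}\label{con:Ix}
The \emph{block} over an address $t$ of type $s$ is $\{t\}\times E_s$. Let $\Omega$ be the union of all blocks, and $\Omega[G]$ the union of the blocks over $G$. A subset of $\Omega$ is \emph{thin} if it has at most $k_s$ points in each block of type $s$. Let $\K$ consist of the thin sets together with all subsets of the sets $\Omega[G]$, for $G$ good.

For $x\in2^\w$, let $\Omega_x$ be the union of the blocks whose addresses start with an initial segment of $x$. Define $\I_x$ to be the family of subsets of $\Omega_x$ covered by finitely many members of $\K$.
\end{construction}

The family $\K$ is compact and closed under subsets, so the family of its finite unions is $F_\sigma$. List $\Omega_x$ in the order of a fixed enumeration of $\Omega$. The resulting bijection $\w\to\Omega_x$ depends continuously on $x$. After this identification, $\{(x,A)\mid A\in\I_x\}$ is $F_\sigma$. Every infinite set has an infinite thin subset, which gives tallness.

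Identify the block over the headless address $(y\rs n)$ with $E_{y\rs n}$, and let $Y$ be the disjoint union of these blocks. A good set contains at most one headless address. So the restriction of $\I_y$ to $Y$ is
\[
\B_y:=\{A\subseteq Y\mid\mu(A)<\infty\},\qquad\text{where }\ \mu(A):=\sup_n\frac{|A\cap E_{y\rs n}|}{k_{y\rs n}}.
\]
In particular $\I_y$ is proper, and the inclusion map shows $\I_y\lk\B_y$.

\begin{proposition}\label{prop:up}
If $x\mathrel Ry$, then $\I_x\lk\I_y$.
\end{proposition}

\begin{proof}
Take a valid step $p=(x,w,y)$. Define $f\colon\Omega_y\to\Omega_x$ by $f(t,a)=((x\rs n,w\rs n)\fr t,a)$, where $n$ is the level of $t$. This map preserves types, so preimages of thin sets are thin.

Let $G$ be good, and let $G_0$ consist of its members with heads on $p$. The preimage of $\Omega[G]$ is $\Omega[G_0^-]$. Either $G_0$ is finite or Lemma~\ref{lem:sparse}(b) applies. In both cases $G_0^-$ is a finite union of good sets.
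\end{proof}

\subsection{The main technique}
Submeasures below are monotone, subadditive, lower semicontinuous, and finite on finite sets.

\begin{definition}
A \emph{scaffold} is a countable well-founded tree with more than one node, whose leaves are labelled by addresses. Each inner node carries a submeasure on its set of successors, of infinite total mass, and is of one of two kinds.
\begin{itemize}
\item A \emph{twig} has only leaves as successors. Their labels have distinct levels, and the submeasure is counting measure.
\item Any other inner node has only inner nodes as successors.
\end{itemize}
A \emph{pruning} is a subtree in which every retained inner node keeps a set of successors of infinite mass. A scaffold is \emph{$x$-free} if the start of every label is an initial segment of $x$, and no twig has infinitely many labels on one valid route.
\end{definition}

Prunings of $x$-free scaffolds are $x$-free. We use three further observations.
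\begin{enumerate}[label=(P\arabic*)]
\item We may delete finitely many leaves from each twig. So we can make all levels exceed a given bound. In an $x$-free scaffold we can also delete the headless labels, since they lie on the valid route $(x)$.
\item Given $b\in\w^\w$ and a set of twigs, we may prune those twigs so that their labels, taken together, have distinct levels $n_0<n_1<\cdots$ with $n_j\ge b(j)$. To do so, choose leaves one at a time, visiting each twig infinitely often.
\item If all heads in an $x$-free scaffold lie on a valid step $(x,w,z)$, then replacing each label by its tail gives a $z$-free scaffold.
\end{enumerate}
Throughout, ``above'' includes equality.

\begin{lemma}\label{lem:heads}
Suppose that every label of a scaffold has a head. Then some pruning has an antichain $F$, with every leaf above a node of $F$, and a partition of $F$ into \emph{classes}, such that:
\begin{enumerate}[label=(\alph*)]
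\item each class is either a single leaf or a finite set of inner nodes;
\item two leaves have comparable heads iff they lie above the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Limits.} By recursion on rank, we assign a step $p_\sigma$ to each inner node $\sigma$, shrink its successor set, and declare it \emph{straight}, \emph{idle} or \emph{spreading}.

If $\sigma$ is a twig, keep infinitely many leaves whose heads converge to a step $p_\sigma$. This means that, for each $m$, almost all of them extend $p_\sigma\rs m$. Arrange that either all or none of these heads lie on $p_\sigma$. Call $\sigma$ straight in the first case and spreading in the second.

Suppose $\sigma$ is not a twig. By subadditivity there is a step $p_\sigma$ such that, for every $m$, the successors $\rho$ with $p_\rho\rs m=p_\sigma\rs m$ have infinite mass. Choose a finite subset of mass at least $m$ from the $m$th of these sets, and keep the union. Now the $p_\rho$ converge to $p_\sigma$. Shrink again so that all or none of the successors are straight, and all or none satisfy $p_\rho=p_\sigma$. If none satisfies $p_\rho=p_\sigma$, call $\sigma$ spreading. Otherwise call it straight if its successors are straight, and idle if they are not.

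All heads above a straight node $\sigma$ lie on $p_\sigma$.

\smallskip
\emph{Step 2: Separation.} We prove the following by induction on the largest rank in $K$.

\begin{quote}
Let $K$ be a finite antichain of inner nodes with a common step $p$, all or none of them straight. Let $u$ be an initial segment of $p$. Then we can prune above $K$ so that all heads extend $u$ and the conclusion of the lemma holds above $K$.
\end{quote}
The lemma is the case where $K$ consists of the root. If the nodes of $K$ are straight, apply (P1) and take $K$ as a class.

Suppose they are not. Successors of idle nodes are not straight, and have the same step. So each path from $K$ to a leaf passes through idle nodes until it reaches a spreading node with step $p$. Let $N$ be the set of these first spreading nodes. For a successor $\rho$ of some $\nu\in N$, let $d(\rho)$ be the first position at which $p$ disagrees with the head of $\rho$ (if $\rho$ is a leaf) or with $p_\rho$ (otherwise). By convergence, $d$ is finite-to-one on the successors of each $\nu$.

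List $N$ as $\nu_0,\nu_1,\dots$, with each node appearing infinitely often. Choose a finite non-empty set $L_i$ of successors of $\nu_i$ on which $d$ exceeds $|u|$ and all its values on $L_0\cup\dots\cup L_{i-1}$. Take $L_i$ to be a single leaf if $\nu_i$ is a twig, and of mass at least $i$ otherwise. Keep only these successors of the nodes in $N$.

Each chosen leaf forms a class. If $L_i$ consists of inner nodes, split it into groups according to their step $q$. Choose pairwise incomparable initial segments $u_q$ of these finitely many steps, each long enough to disagree with $p$. Apply the induction hypothesis to each group and its $u_q$.

Heads above different groups in $L_i$ are incomparable by the choice of the $u_q$. Heads above different sets $L_i$ are incomparable because they first disagree with $p$ at different positions. All of them extend $u$.
\end{proof}

\begin{proposition}\label{prop:good}
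Every $x$-free scaffold has a pruning whose set of labels is good.
\end{proposition}

\begin{proof}
We argue by induction on rank, for all $x$ and all labellings at once. Let $W$ be $x$-free.

\smallskip
\emph{Step 1: One round.} We claim that $W$ has either a pruning with a good set of labels, or a pruning whose heads all lie on one valid step. Delete the headless labels and apply Lemma~\ref{lem:heads}. The labels above each class $K$ will form a strand.

If $K$ is a leaf, its strand is sparse. Otherwise the heads above $K$ form an infinite chain, and so determine a step $p$. There are three cases.
\begin{itemize}
\item If $p$ is not valid, make the strand sparse by (P2) and Lemma~\ref{lem:sparse}(a).
\item If $p$ is valid and $K$ consists of the root, the second alternative holds.
\item If $p$ is valid and $K$ does not contain the root, its nodes have smaller rank. By (P3) and the induction hypothesis, prune above each $\sigma\in K$ so that the tails there form a good set. By (P1), make all levels above $K$ at least $|K|$.
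\end{itemize}
Unless the second case occurs, the labels now satisfy $(\star)$. This proves the claim.

\smallskip
\emph{Step 2: Iteration.} If the second alternative holds, pass to tails using (P3), and repeat Step 1. This does not increase the rank. Suppose the first alternative occurs after $j$ repetitions. By $(\star)$, a set whose heads lie on one step and whose tails form a good set is itself good. Applying this $j$ times finishes the proof.

Otherwise we obtain prunings $W\supseteq W_1\supseteq W_2\supseteq\cdots$ and valid steps $p_j=(x_{j-1},w_j,x_j)$ with the following properties. For $i<j$, the $i$-fold tail of each label of $W_j$ has its head on $p_{i+1}$. The $j$-fold tails make $W_j$ an $x_j$-free scaffold.

\smallskip
\emph{Step 3: Diagonalisation.} For $j\ge1$, choose pairwise disjoint finite sets $K_j$ of successors of the root in $W_j$. If the root is a twig, let $K_j$ be a single leaf with label of level at least $2$. Otherwise let $K_j$ have mass at least $j$. Keep only these successors of the root.

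Above $\sigma\in K_j$, use the corresponding part of $W_j$. By the induction hypothesis and (P1), prune it so that its $j$-fold tails form a good set $G_\sigma$, and so that its levels exceed $|K_i|$ for all $i\le j$. Both conditions already hold if $\sigma$ is a leaf. The result is a pruning of $W$.

Fix $m$. For $0\le j\le m$, let $H_j$ be the set of $j$-fold tails of the labels above $K_{j+1}\cup\dots\cup K_m$. Then $H_m=\emptyset$. For $j<m$, the heads of $H_j$ lie on $p_{j+1}$, and
\[
\lev H_j\ge|K_{j+1}|+1,\qquad H_j^-=H_{j+1}\cup\bigcup_{\sigma\in K_{j+1}}G_\sigma.
\]
By $(\star)$ and downward induction, $H_0$ is good. Every finite set of labels is contained in $H_0$ for some $m$, so the whole set of labels is good.
\end{proof}

\subsection{Separation}

\begin{proposition}\label{prop:down}
If $\I_x\glt\I_y$, then $x\mathrel Ry$.
\end{proposition}

\begin{proof}
Suppose that $\I_x\glt\I_y$ but $x\mathrel Ry$ fails. Then $\I_x\glt\B_y$. Take $W$ and $f_\tau\colon Y\to\Omega_x$ from Lemma~\ref{lem:critical}.

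\smallskip
\emph{Step 1: Finite analysis.} For each terminal $\tau$ and each $n\ge1$, we find $D_{\tau,n}\subseteq E_{y\rs n}$ with $\mu(D_{\tau,n})\ge n$, such that $f_\tau[D_{\tau,n}]$ is either thin or contained in one block of type $y\rs n$.

Put $s=y\rs n$. For $a\in E_s$, write $f_\tau(a)=(t,a')$ and let $r$ be the type of $t$. Colour $a$ by $(r,a')$ if $r\lhd s$, by ``same'' if $r=s$, and by ``later'' if $s\lhd r$. There are at most $k_s$ colours, so some colour class $D$ has at least $n^2k_s$ elements.
\begin{itemize}
\item If the colour is a pair, $f_\tau[D]$ has at most one point in each block, so it is thin.
\item If the colour is ``later'', the image is thin because $|E_s|\le k_r$ whenever $s\lhd r$.
\item Suppose the colour is ``same''. If some block receives at least $nk_s$ elements of $D$, take those elements. Otherwise, among the elements sent to each block, keep $k_s$ of them, or all if there are fewer. This retains at least $|D|/n$ elements, and their image is thin.
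\end{itemize}
Call $\tau$ \emph{dispersed} if $f_\tau[D_{\tau,n}]$ is thin for infinitely many $n$. Pass to a positive subtree $V$ in which either all or none of the terminal nodes are dispersed.

\smallskip
\emph{Step 2: All are dispersed.} List the terminal nodes of $V$ as $\tau_0,\tau_1,\dots$, each appearing infinitely often. At stage $j$ we choose a finite thin set $A_j\subseteq\Omega_x$. Only finitely many blocks meet the earlier sets. By Lemma~\ref{lem:critical}(a), the preimage of these blocks under $f_{\tau_j}$ has finite mass $c$. Choose $n\ge j+c$ with $f_{\tau_j}[D_{\tau_j,n}]$ thin, and let $A_j$ be this image with those blocks removed. Then $\mu(f_{\tau_j}^{-1}[A_j])\ge j$.

The union $A$ of the $A_j$ is thin, so $A\in\I_x$. Yet $f_\tau^{-1}[A]\notin\B_y$ for every terminal $\tau\in V$. This contradicts Lemma~\ref{lem:critical}(b).

\smallskip
\emph{Step 3: None is dispersed.} For each terminal $\tau\in V$ and almost all $n$, the set $f_\tau[D_{\tau,n}]$ lies in the block over an address $t_{\tau,n}$ with start $x\rs n$ and type $y\rs n$. Attach leaves with these labels to $\tau$, and give the non-terminal nodes of $V$ the submeasure $\mu$. This is a scaffold. It is $x$-free, since a valid route containing infinitely many $t_{\tau,n}$ would lead from $x$ to $y$.

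By Proposition~\ref{prop:good}, some pruning has a good set $G$ of labels. Put $A=\Omega[G]\in\I_x$. The inner nodes of this pruning form a positive subtree of $W$. For each of its terminal nodes $\tau$, the set $f_\tau^{-1}[A]$ contains $D_{\tau,n}$ for infinitely many $n$. This again contradicts Lemma~\ref{lem:critical}(b).
\end{proof}

Propositions~\ref{prop:up} and~\ref{prop:down} complete the proof of Theorem~\ref{thm:A}.

\begin{corollary}
The Kat\v{e}tov order on all Borel ideals embeds into $\glt$ on tall $F_\sigma$ ideals.
\end{corollary}

\begin{proof}
The Borel codes of ideals form a $\bP^1_1$ set, on which $\lk$ is $\bS^1_2$. Extend this relation by equality to all reals, and apply Theorem~\ref{thm:A}.
\end{proof}

\begin{conclusion}
Every classification problem given by a $\bS^1_2$ equivalence relation reduces to the classification of $F_\sigma$ ideals up to $\glt$-equivalence.
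\end{conclusion}

\section{Suborders via Monoid Actions}\label{sec:actions}

We now drop definability. The main step towards Theorem~\ref{thm:B} is the following.

\begin{theorem}\label{thm:action}
Let $Z\subseteq2^\w$, let $M$ be a monoid of maps $Z\to Z$, and let $g\mapsto\hat g$ be an injection of $M$ into $2^\w$. There are ideals $S^\sharp$ on $\w$, for $S\subseteq Z$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $g\in M$ and $g[S]\subseteq S'$, then $S^\sharp\lk S'^\sharp$ via a map computable from $\hat g$;
\item if $S^\sharp\glt S'^\sharp$, then $S\le_MS'$.
\end{enumerate}
\end{theorem}

\subsection{Boxes and slaloms}
For $n\ge1$ put $Q_n=\prod_{s\in2^n}E_s$, and let $Q=\bigcup_nQ_n$. A \emph{slalom} $u$ assigns to each non-empty binary string $s$ a set $u(s)\subseteq E_s$ with $|u(s)|\le k_s$. Write
\[[u]:=\{e\in Q\mid e(s)\in u(s)\text{ for some }s\in\dom e\}.\]
Call $u$ \emph{$S$-admissible} if, for each $i$, the set $\{s\mid u(0^i1s)\ne\emptyset\}$ either is finite or consists of initial segments of a single member of $S$. There is no restriction at the strings $0^n$. The prefix $0^i1$ will reserve separate coordinates for the $i$th terminal node of a critical tree.

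Let $\C_S$ be the family of subsets of $Q$ covered by finitely many sets $[u]$ with $u$ $S$-admissible. It contains all finite sets and increases with $S$.

A \emph{box} of level $n$ is a non-empty product $D=\prod_{s\in2^n}D_s\subseteq Q_n$. It is \emph{wide at $s$} if $|D_s|\ge nk_s$, and \emph{wide} if it is wide at every $s\in2^n$.

\begin{lemma}\label{lem:wide}
A set containing wide boxes of infinitely many levels is not in $\C_S$. For fixed $z\notin S$ and $i\in\w$, this remains true if the box of level $n$ is allowed not to be wide at $(0^i1z)\rs n$.
\end{lemma}

\begin{proof}
Consider $m$ admissible slaloms. If $z\notin S$, they are all empty at $(0^i1z)\rs n$ for large $n$. For large $n>m$, we can therefore choose a point of the box that avoids all $m$ slaloms in every coordinate.
\end{proof}

\begin{lemma}\label{lem:box}
Let $D$ be a box of level $n$, let $r\in2^n$, and colour $D$ with at most $k_r$ colours. We can shrink each $D_s$ with $r\unlhd s$, by a factor of at most $k_s^{k_s}$, so that the colour depends only on the coordinates before $r$.
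\end{lemma}

\begin{proof}
Work downwards from the last coordinate. Suppose the colour depends only on the coordinates up to $s$. Each $a\in D_s$ induces a colouring of the at most $\pi_s\le k_s$ tuples of earlier coordinates. There are at most $k_s^{k_s}$ such colourings. Keep a largest set of elements inducing the same one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:action}}
In this section an \emph{address} is a tuple $t=(n;v_1,\dots,v_l)$ with $n\ge1$, $l\ge0$ and $v_j\in2^n$. Its \emph{level} is $n$, and it is \emph{short} if $l\le n$. There are at most $2^{n^2+2}$ short addresses of level at most $n$. Let $\Lambda$ be the set of pairs $(t,e)$ with $t$ an address of some level $n$ and $e\in Q_n$. We identify $\Lambda$ computably with $\w$.

For $\alpha=(g_1,\dots,g_l)\in M^{<\w}$, put
\[
\alpha_n:=(n;\hat g_1\rs n,\dots,\hat g_l\rs n),\qquad S_\alpha:=(g_l\circ\dots\circ g_1)[S],
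\]
and define $\iota_\alpha\colon Q\to\Lambda$ by $\iota_\alpha(e)=(\alpha_n,e)$ for $e\in Q_n$. If $\alpha\ne\beta$, then $\alpha_n=\beta_n$ for only finitely many $n$. Define
\[S^\sharp:=\{A\subseteq\Lambda\mid\iota_\alpha^{-1}[A]\in\C_{S_\alpha}\text{ for all }\alpha\in M^{<\w}\}.\]
This is an ideal; it is proper by Lemma~\ref{lem:wide}. The empty sequence $\alpha$ shows that $S^\sharp\lk\C_S$.

\begin{proof}[Proof of (i)]
Let $F\colon\Lambda\to\Lambda$ insert $\hat g\rs n$ as the first string of each address of level $n$. Then $F\circ\iota_\beta=\iota_{g\fr\beta}$ and $S_{g\fr\beta}\subseteq S'_\beta$. So for $A\in S^\sharp$ and every $\beta$,
\[\iota_\beta^{-1}[F^{-1}[A]]\in\C_{S_{g\fr\beta}}\subseteq\C_{S'_\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $S^\sharp\glt S'^\sharp$ but $S\not\le_MS'$. For every $\alpha$, choose $z_\alpha\in S_\alpha\setminus S'$. Apply Lemma~\ref{lem:critical} to $S^\sharp\glt\C_{S'}$, and list the resulting maps as $f_i\colon Q\to\Lambda$, for $i\in\w$. For a contradiction, it suffices to find $A\in S^\sharp$ with $f_i^{-1}[A]\notin\C_{S'}$ for every $i$.

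\smallskip
\emph{Step 1: Homogenisation.} Fix $i$ and $n$. Colour $e\in Q_n$ according to $f_i(e)=(t,e')$, as follows:
\begin{enumerate}[label=(\arabic*)]
\item by ``long'', if $t$ is not short;
\item by ``high'', if $t$ is short of level greater than $n$;
\item by $(t,e')$, if $t$ is short of level less than $n$;
\item by $t$, if $t$ is short of level $n$.
\end{enumerate}
There are at most $2+2^{n^2+2}\pi_{0^n}\le k_{0^n}$ colours. Lemma~\ref{lem:box} gives a monochromatic box $D_{i,n}$ whose $s$th side has at least $n^2k_s^{k_s+1}$ elements. Choose an infinite set $N_i$ of levels $n>i$ on which the same case (1)--(4) occurs.

\smallskip
\emph{Step 2: Case (1).} Let $A_{\mathrm{long}}$ be the set of all points whose address is not short. Each $\iota_\beta^{-1}[A_{\mathrm{long}}]$ is finite, so $A_{\mathrm{long}}\in S^\sharp$. If $i$ falls under (1), then $f_i^{-1}[A_{\mathrm{long}}]$ is positive by Lemma~\ref{lem:wide}.

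\smallskip
\emph{Step 3: Cases (2) and (3).} For such $i$ and $n\in N_i$, the finite set $f_i[D_{i,n}]$ has at most $k_{0^m}$ points of each level $m$. In case (2) this holds because $|Q_n|\le k_{0^m}$ for $m>n$. In case (3) the set is a singleton.

Moreover, its least level tends to infinity with $n$. This is clear in case (2). In case (3), each point occurs for only finitely many $n$, by Lemmas~\ref{lem:critical}(a) and~\ref{lem:wide}. There are also only finitely many points with a short address of a given level.

We can therefore select infinitely many $n\in N_i$ for each such $i$, so that all the selected images occupy pairwise disjoint sets of levels. Let $u_*(0^m)$ consist of the values $e'(0^m)$, where $(t,e')$ is a point of level $m$ in a selected image. Let $u_*$ be empty at all other strings. This slalom is admissible for every set, so
\[A_*:=\{(t,e')\in\Lambda\mid e'\in[u_*]\}\in S^\sharp.\]
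By Lemma~\ref{lem:wide}, $f_i^{-1}[A_*]$ is positive for all these $i$.

\smallskip
\emph{Step 4: Case (4).} Let $t_{i,n}$ be the colour of $D_{i,n}$. If some $\alpha$ has $\alpha_n=t_{i,n}$ for infinitely many $n\in N_i$, fix one, shrink $N_i$ to these $n$, and put $z_i=z_\alpha$. Otherwise put $z_i=z_\emptyset$. In either case $z_i\notin S'$, and for every $\beta$,
\begin{equation}\label{eq:tag}
\text{if $\beta_n=t_{i,n}$ for infinitely many $n\in N_i$, then $z_i\in S_\beta$.}
\end{equation}

For $n\in N_i$, put $s=s_{i,n}:=(0^i1z_i)\rs n$. Colour $e\in D_{i,n}$ by $e'(s)\in E_s$, where $f_i(e)=(t_{i,n},e')$. By Lemma~\ref{lem:box}, we can make this colour independent of the coordinates after $s$, if there are any. Then shrink the $s$th side to one point. The resulting box is wide except at $s$. On it, the colour takes at most $\pi_s\le k_s$ values; let $U_{i,n}$ be the set of these values. Put
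\[A_i:=\{(t_{i,n},e')\in\Lambda\mid n\in N_i,\ e'(s_{i,n})\in U_{i,n}\}.\]
Since $z_i\notin S'$, Lemma~\ref{lem:wide} shows that $f_i^{-1}[A_i]$ is positive.

The union of these $A_i$ belongs to $S^\sharp$. Indeed, the strings $s_{i,n}$ are pairwise distinct. Given $\beta$, define a slalom by $u(s_{i,n})=U_{i,n}$ when $t_{i,n}=\beta_n$, leaving it empty elsewhere. By \eqref{eq:tag} it is $S_\beta$-admissible, and $\iota_\beta^{-1}[\bigcup_iA_i]\subseteq[u]$.

The set $A=A_{\mathrm{long}}\cup A_*\cup\bigcup_iA_i$ is as required.
\end{proof}

\subsection{The characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:action}, an action preorder with $|M|\le\cc$ embeds into both $\lk$ and $\glt$ on ideals. If $M$ is countable, choose every $\hat g$ computable. The same map is then an embedding into $\clt$. It remains to embed each of the three orders into an action preorder of the right size.

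\smallskip
\emph{The Kat\v{e}tov order.} Take $Z=\Pow(\w)$, and let $M$ consist of the maps $A\mapsto h^{-1}[A]$ for $h\in\w^\w$.

\smallskip
\emph{The LT order.} Take $Z=\Pow(\w)\times(\w\cup\{\bot\})$. A partial computable function $h$ acts by $(p,n)\mapsto(p,h(n))$, where undefined values and $h(\bot)$ are $\bot$. These maps form a countable monoid. The required embedding is $j\mapsto\{(p,n)\mid n\in j(p)\}$.

\smallskip
\emph{The Gamified Kat\v{e}tov order.} Given witnesses $\Phi,\Psi$, represented by $\varphi,\psi$, define $\Phi\ast\Psi$ as follows. It cuts its input into consecutive segments $\sigma_0,\sigma_1,\ldots\in\dom\psi$, and applies $\varphi$ to $(\psi(\sigma_0),\psi(\sigma_1),\dots)$ as soon as possible. Then
\begin{equation}\label{eq:compose}
\U\subseteq\Psi_*\V\ \Longrightarrow\ \Phi_*\U\subseteq(\Phi\ast\Psi)_*\V.
\end{equation}
To see this, let $T$ witness $A\in\Phi_*\U$. For $\rho\in T$, let $T_\rho$ witness that the successor set of $\rho$ is in $\Psi_*\V$. Begin with $T_\emptyset$. Whenever the current tree $T_\rho$ reaches some $\sigma\in\dom\psi$, continue with $T_{\rho\fr\psi(\sigma)}$. The resulting tree is $\V$-branching, and along each of its paths the outputs of $\psi$ form a path through $T$. This proves \eqref{eq:compose}.

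Let $Z$ be the set of pairs $(\Phi,A)$, where $\Phi$ is a witness and $A\subseteq\w$. Let $M$ be generated by the maps $(\Phi,A)\mapsto(\Phi\ast\Psi,A)$. Put $S_\U=\{(\Phi,A)\mid A\in\Phi_*\U\}$. By \eqref{eq:compose}, $\U\glt\V$ implies $S_\U\le_MS_\V$.

Conversely, suppose $g[S_\U]\subseteq S_\V$ with $g\in M$. Let $\Phi_0(p)=p(0)$, so that $(\Phi_0)_*\U=\U$. We have $g(\Phi_0,A)=(\Theta,A)$ for some $\Theta$ independent of $A$. Hence $\U\subseteq\Theta_*\V$.
\end{proof}

\begin{corollary}\label{cor:suborders}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The Kat\v{e}tov and Rudin--Keisler orders on all upper sets embed into $\glt$ on ideals.
\item The $\clt$-order on all LT topologies in $\Eff$ embeds into $\clt$ on ideals.
\item A single map embeds $(\Pow(\cc),\subseteq)$ into both $\glt$ and $\clt$ on ideals. Hence both orders embed every partial order of size at most $\cc$, and have antichains of size $2^\cc$.
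\item Each of $\lk$, $\glt$ and $\clt$ on ideals embeds its own reverse.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the action used above for $\lk$ works for upper sets too. For the Rudin--Keisler order, let $h$ act on $\Pow(\w)\times2$ by $(A,i)\mapsto(h^{-1}[A],i)$, and send an upper set to the graph of its characteristic function. Part (ii) is contained in Theorem~\ref{thm:B}. For (iii), take $M=\{\mathrm{id}\}$.

For (iv), it suffices to reverse an action preorder without enlarging the monoid. Let $g\in M$ act on $M\times Z$ by $g'(h,z)=(h\circ g,z)$, and put $S^\dagger=\{(h,z)\mid z\notin h[S]\}$. If $g[S]\subseteq S'$, then $g'[S'^\dagger]\subseteq S^\dagger$. Taking $h=\mathrm{id}$ gives the converse.
\end{proof}

\begin{conclusion}
Every order pattern among the subtoposes of $\Eff$ already occurs among the subtoposes given by filters.
\end{conclusion}

\section{A Limit on the Computable Order}\label{sec:computable}

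The failure of $\bP^1_1$ universality for $\clt$ comes from a separation property.

\begin{proposition}\label{prop:separate}
Let $(\I_x)$ be a Borel family of ideals, and suppose that $\I_a\not\clt\I_b$. Then some Borel set contains $\{x\mid\I_x\clt\I_b\}$ and is disjoint from $\{x\mid\I_a\clt\I_x\}$.
\end{proposition}

\begin{proof}
For computable $\Psi$, let $\J_\Psi$ be the family of sets that $\Psi$ avoids over $\I_b$. Consider only those $\Psi$ for which $\J_\Psi$ contains some $\I_x$. Intersecting trees shows that such a $\J_\Psi$ is an ideal. Also $\J_\Psi\clt\I_b$, so $\I_a\not\clt\J_\Psi$.

For each computable $\Phi$, choose $A_\Phi\in\I_a$ which $\Phi$ fails to avoid over $\J_\Psi$, and a corresponding set $L$ from Lemma~\ref{lem:certificate}. Collect the sets $L_\sigma$, for all these $\Phi$ and all $\sigma\in L\setminus\dom\varphi$, into a countable family $\mathcal L_\Psi$. This family is disjoint from $\J_\Psi$. The set
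\[C_\Psi:=\{x\mid\I_x\cap\mathcal L_\Psi=\emptyset\}\]
is Borel, and contains every $x$ with $\I_x\subseteq\J_\Psi$.

If $x\in C_\Psi$, the same sets $L$ show that no computable $\Phi$ avoids $A_\Phi$ over $\I_x$. Hence $\I_a\not\clt\I_x$. The countable union of the $C_\Psi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
There are two disjoint $\bP^1_1$ subsets of $2^\w$ that no Borel set separates \cite[\S35.A]{Ke95}. Take the equivalence relation whose classes are these two sets and the remaining singletons. It is $\bP^1_1$, and by Proposition~\ref{prop:separate} no Borel family realises it in $\clt$.
\end{proof}

\section{Further Discussion and Questions}

Theorems~\ref{thm:A} and~\ref{thm:B} answer Problem~\ref{prob:main}. For definable embeddings into $\clt$, we have an obstruction but no characterisation.

\begin{problem}
Which $\bP^1_1$ preorders are realised in $\clt$ by a Borel family of ideals?
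\end{problem}

Our embeddings preserve and reflect order. We make no claim about lattice operations.

\begin{problem}
Can the embedding in Corollary~\ref{cor:suborders}(ii) be chosen to preserve binary joins and meets?
\end{problem}

\end{document}
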